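# Hard edge universality of Muttalib–Borodin ensembles by monotone comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars and Molag proved hard edge universality for the Muttalib–Borodin ensemble with $\theta=1/2$ by a steepest descent analysis of a $3\times3$ Riemann–Hilbert problem. We give a short elementary proof. At negative arguments, the polynomial part of the kernel is a limit of expectations of decreasing functions of the particles. The FKG inequality and the law of large numbers therefore squeeze it between the kernels of two explicit ensembles of almost the same scale. The proof works for all $\theta>0$ and needs neither analyticity nor a one-cut assumption.

## 1. Introduction

### 1.1 Setting and result

Fix $\theta>0$ and $\alpha>-1$, and put $\gamma=1+1/\theta$. Both $\gamma$ and $\gamma\theta=1+\theta$ exceed $1$.

Let $\Sigma$ be $[0,\infty)$ or a compact interval $[0,R]$. An *external field* is a continuous function $V:\Sigma\to\mathbb R$, with $V(t)/\log t\to\infty$ as $t\to\infty$ if $\Sigma$ is unbounded. Put $w(t)=t^\alpha e^{-nV(t)}$ on $\Sigma$ and $w=0$ elsewhere. The Muttalib–Borodin ensemble is the law of $n$ points $x_1<\dots<x_n$ with density proportional to
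$$\prod_{i<j}(x_j-x_i)(x_j^\theta-x_i^\theta)\prod_j w(x_j).$$
Its correlation kernel is
$$K_n(x,y)=w(y)\sum_{j=0}^{n-1}p_j(x)q_j(y^\theta),\qquad \int p_i(t)q_j(t^\theta)w(t)\,dt=\delta_{ij},$$
where $p_j,q_j$ are polynomials of degree $j$. Adding a constant to $V$ does not change $K_n$, so we assume $V(0)=0$.

The *equilibrium measure* $\mu$ is the unique probability measure on $\Sigma$ minimizing $I(\sigma)=\iint Q\,d\sigma\,d\sigma$, where
$$Q(s,t)=-\tfrac12\log|s-t|-\tfrac12\log|s^\theta-t^\theta|+\tfrac12V(s)+\tfrac12V(t).$$
Existence and uniqueness follow in the standard way from lower semicontinuity and strict convexity; see [ST, Ch. I] and [KM, §1.2]. Since $I(\mu)<\infty$, the function $M(s)=\mu([0,s])$ is continuous and $M(0)=0$.

Borodin's limiting kernel is
$$\mathbb K^{(\alpha,\theta)}(x,y)=\theta y^\alpha\int_0^1J_{\frac{\alpha+1}\theta,\frac1\theta}(tx)\,J_{\alpha+1,\theta}\big((ty)^\theta\big)\,t^\alpha dt,\qquad J_{a,b}(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(a+bj)}.\tag{1}$$

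**Theorem.** *Suppose that*

- **(H1)** $M(s)\sim As^{1/\gamma}$ *as* $s\downarrow0$, *for some* $A>0$;
- **(H2)** $V$ *is differentiable on some interval* $(0,r)$, *and* $|V'(t)|\le C(1+t^{\theta-1})$ *there.*

*Put $A_\theta=\frac\gamma\pi\,\theta^{1/(1+\theta)}\sin\frac\pi\gamma$ and $c=A/A_\theta$. Then*
$$\lim_{n\to\infty}\frac1{(cn)^\gamma}K_n\Big(\frac x{(cn)^\gamma},\frac y{(cn)^\gamma}\Big)=\mathbb K^{(\alpha,\theta)}(x,y),\tag{2}$$
*uniformly for $x,y$ in compact subsets of $(0,\infty)$.*

### 1.2 The theorem of Kuijlaars and Molag

In [KM, Theorem 1.2], $\theta=1/2$ and $V$ is real analytic on $[0,\infty)$ and one-cut regular. Analyticity gives (H2). One-cut regularity includes the condition $d\mu/ds\sim c_{0,V}s^{-2/3}$, which gives (H1) with $A=3c_{0,V}$. So our theorem applies.

With their constant $c_V=2\pi c_{0,V}/\sqrt3$ we have $c^3=4c_V^3$, and (2) becomes
$$\lim_{n\to\infty}\frac1{(c_Vn)^3}K_n\Big(\frac x{(c_Vn)^3},\frac y{(c_Vn)^3}\Big)=4\,\mathbb K^{(\alpha,\frac12)}(4x,4y).\tag{3}$$

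This is their theorem, once a normalization is made explicit. The limit computed in [KM, §3.6 and §6] is the Meijer G-kernel $\int_0^1f(tx)g(ty)\,dt$ of [KZ], where
$$f(x)=G^{1,0}_{0,3}\big(0,-\alpha,-\alpha-\tfrac12\,\big|\,x\big)=\sqrt\pi\,2^{-2\alpha-1}J_{2\alpha+2,2}(4x),$$
$$g(y)=G^{2,0}_{0,3}\big(\alpha,\alpha+\tfrac12,0\,\big|\,y\big)=\sqrt\pi\,y^\alpha J_{\alpha+1,\frac12}(2\sqrt y).$$
The second equality in each line is the duplication formula for $\Gamma$. Hence that kernel is exactly the right side of (3); compare [KS, Theorem 5.1].

The arXiv text of [KM] uses one symbol for both this kernel and (1), and so omits the dilation by $4$. The dilation is needed. For $V(x)=x$, [KM, Proposition 2.5] gives $c_V^3=1/4$, while Borodin's Laguerre limit is (2) with $c=1$.

### 1.3 Previous results, and what is new

Borodin [B] found the limit (1) for the Jacobi weight $t^\alpha$ on $[0,1]$ and for the Laguerre weight, using exact formulas. For general fields and $\theta\ne1$, all earlier proofs that I know use Riemann–Hilbert (RH) steepest descent and require $V$ to be analytic.

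- Kuijlaars and Molag [KM] treat $\theta=1/2$. They use a vector equilibrium problem, a $3\times3$ RH problem, global, Airy and Meijer G parametrices, and an iterated matching on two circles.
- Molag systematized the matching [M1] and extended the result to $1/\theta\in\mathbb N$ [M2].
- Wang and Zhang [WZ] treat $\theta\in\mathbb N$ with two vector RH problems. Wang [W] extends this to real $\theta>0$, constructing the local parametrix as an operator. For the kernel limit, both papers assume $tV''(t)+V'(t)>0$ for all $t>0$.

The proof below uses no RH problem, no parametrix, no analysis at the soft edge, and no asymptotics of $p_j,q_j$ or of Meijer or Wright functions. It uses no lemma from these papers. Beyond the definition of $\mu$, its inputs are textbook facts such as the determinant identities of Andréief and Cauchy, Stieltjes inversion and Montel's theorem.

The result is also stronger. It proves the conjecture in [KM, Remark 1.4] for every $\theta>0$, and it removes analyticity, as asked in [M2, §1.2].

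The new step is Proposition 4, which compares the kernels of two ensembles through the monotone representation in Lemma 1. The supporting ideas are known:

- Proving universality by comparison with a solvable weight is Lubinsky's idea for orthogonal polynomials [L]. His comparison uses an extremal property of symmetric kernels; ours uses stochastic order.
- Conditioning on the distant particles is used by Bourgade, Erdős and Yau [BEY]. We need none of their rigidity estimates.
- Lemma 2 is a case of the FKG inequality [FKG, KR]; see [BKM] for log-gases.
- Lemma 3 is a standard large deviation bound in the style of [BG]; see [ESS] for biorthogonal ensembles.
- The Jacobi kernel in Lemma 5 is due to Borodin [B]. The global density of that ensemble was found by Forrester and Wang [FW].

All these lemmas are proved here in full.

### 1.4 Notation

Put $D(s,t)=(t-s)_+(t^\theta-s^\theta)_+$. For a weight $w$, let
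$$\rho_k^w(x_1,\dots,x_k)=\prod_{i<j}D(x_i,x_j)\prod_jw(x_j)\qquad\text{on }(0,\infty)^k.$$
This vanishes unless $x_1<\dots<x_k$. Let $\mathbb E_k^w$ denote expectation under the normalized density. For $k=n$ and $w=t^\alpha e^{-nV}$ we write $\mathbb P$ and $\mathbb E$, and $Z_n=\int\rho_n^w$.

Conditionally on $x_{k+1},\dots,x_n$, the first $k$ points form the $k$-point ensemble with weight
$$w_x(t)=w(t)\prod_{j>k}D(t,x_j),\qquad 0<t<x_{k+1}.\tag{4}$$
A Borel function on $(0,\infty)^k$ is called *decreasing* if it is nonincreasing in each coordinate.

## 2. The kernel as a monotone expectation

Write $x'=(x_2,\dots,x_n)$. For an event $\Omega$ depending only on $x'$, define
$$L_n(u,v;\Omega)=\frac1{Z_n}\int_\Omega\ \prod_{j=2}^n(x_j+u)(x_j^\theta+v)\;\rho_{n-1}^w(x')\,dx'.$$
We omit $\Omega$ when it is the whole space. This is a polynomial in $u,v$ with nonnegative coefficients. Let $G$ be the Gram matrix, $G_{il}=\int t^{i+\theta l}w(t)\,dt$ for $0\le i,l<n$.

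**Lemma 1.** *We have*
$$L_n(u,v)=\sum_{i,l}(G^{-1})_{li}(-u)^i(-v)^l,\qquad K_n(x,y)=w(y)\,L_n(-x,-y^\theta).\tag{5}$$
*For $u,v\ge0$, $s>0$ and $1\le k\le n$, the function*
$$F_{s,k}(x)=\frac{\alpha+1}{s^{\alpha+1}}\,\mathbf 1_{\{x_1\le s\}}\prod_{j=2}^k\Big(1+\frac u{x_j}\Big)\Big(1+\frac v{x_j^\theta}\Big)$$
*is nonnegative and decreasing, and*
$$L_n(u,v;\Omega)=\lim_{s\downarrow0}\mathbb E[F_{s,n}\mathbf 1_\Omega].\tag{6}$$

*Proof.* Andréief's identity states that
$$\int_{x_1<\dots<x_k}\det[f_i(x_j)]\,\det[g_l(x_j)]\prod_jw(x_j)\,dx=\det\Big[\int f_ig_lw\Big].$$
It gives $Z_n=\det G$. The integrand defining $L_n$ is $\prod_{j\ge2}w(x_j)$ times the Vandermonde determinants of $(-u,x_2,\dots,x_n)$ and $(-v,x_2^\theta,\dots,x_n^\theta)$. Expand these in powers of $-u$ and $-v$ and apply the identity again. The coefficient of $(-u)^i(-v)^l$ in $Z_nL_n$ is then the $(i,l)$ cofactor of $G$. This is the first formula in (5).

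If the rows of $\mathsf P$ and $\mathsf Q$ hold the coefficients of the $p_j$ and $q_j$, biorthogonality says $\mathsf PG\mathsf Q^T=\mathrm{Id}$. Thus $G^{-1}=\mathsf Q^T\mathsf P$, which gives the second formula.

Monotonicity of $F_{s,k}$ is evident. Integrating over $x_1=t$ first, we see that $\mathbb E[F_{s,n}\mathbf 1_\Omega]$ is the integral defining $L_n(u,v;\Omega)$ with the extra factor
$$\frac{\alpha+1}{s^{\alpha+1}}\int_0^s w(t)\prod_{j=2}^n\frac{D(t,x_j)}{x_j^{1+\theta}}\,dt.$$
For fixed $n$, this factor is bounded uniformly in $x'$ and $s$, and it tends to $1$ as $s\downarrow0$. Dominated convergence gives (6). ∎

## 3. Two standard lemmas

**Lemma 2 (monotonicity in the weight).** *Let $w$ be positive and integrable on a bounded interval $(0,R)$, and zero elsewhere. Let $h\ge0$ be bounded and nonincreasing on $(0,R)$, with $\int hw>0$. Then for every decreasing $F\ge0$,*
$$\mathbb E_k^{w}F\le\mathbb E_k^{hw}F.$$

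*Proof.* We prove, by induction on $k$, that
$$\mathbb E_k^w[FH]\ge\mathbb E_k^wF\cdot\mathbb E_k^wH\tag{7}$$
for all such $w$ and all bounded decreasing $F,H\ge0$. For each $k$, the lemma follows from (7) by taking $H=\prod_jh(x_j)$, with $h$ extended by zero, and truncating $F$.

For any law on the line, (7) is Chebyshev's inequality: take the expectation of $(F(X)-F(X'))(H(X)-H(X'))\ge0$ for independent copies $X,X'$. This settles $k=1$.

Let $k\ge2$. Given $x_k=z$, the other points have weight $w\,D(\cdot,z)$. For $z<z'$, the ratio $D(t,z)/D(t,z')$ is bounded and nonincreasing in $t\in(0,z')$. Also $F(\cdot,z)\ge F(\cdot,z')$. By the lemma for $k-1$ points, $\bar F(z)=\mathbb E_k^w[F\mid x_k=z]$ is therefore nonincreasing in $z$. So is $\bar H(z)$, defined in the same way. Now (7) for $k-1$ points and Chebyshev's inequality give
$$\mathbb E_k^w[FH]\ge\mathbb E_k^w[\bar F(x_k)\bar H(x_k)]\ge\mathbb E_k^wF\cdot\mathbb E_k^wH.\qquad∎$$

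The next lemma holds for every external field, without (H1) or (H2).

**Lemma 3 (law of large numbers).** *For $\eta>0$, let $B_\eta$ be the event that $|M(x_j)-j/n|>\eta$ for some $j\ge2$. There is $\delta>0$ such that, for all large $n$,*
$$\mathbb P(B_\eta)\le e^{-\delta n^2},\qquad L_n(1,1;B_\eta)\le e^{-\delta n^2}.$$

*Proof.* We have $|s-t|\,|s^\theta-t^\theta|\le((1+s)(1+t))^{1+\theta}$. The growth of $V$ then gives
$$Q(s,t)\ge\tfrac14\big(V(s)+V(t)\big)-C.\tag{8}$$
In particular $Q$ is bounded below, and $\min(Q,N)$ is bounded and continuous for every $N$.

*Lower bound on $Z_n$.* Let $\sigma_N$ be the normalized restriction of $\mu$ to $[1/N,N]$. By dominated convergence, $I(\sigma_N)\to I(\mu)$. Fix $N$. Averaging over $n$ independent samples from $\sigma_N$ shows that there are points $a_1<\dots<a_n$ in $\Sigma\cap[1/N,N]$ with
$$\sum_{i\ne j}Q(a_i,a_j)\le n(n-1)I(\sigma_N).$$
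Hence $\log\rho_n^w(a)\ge-n^2I(\sigma_N)-O(n)$.

Consider the points $x_j=a_jt_j$ with $1-1/n<t_1<\dots<t_n<1$. They fill a set of volume at least $(Nn)^{-n}/n!$. On this set, $D(x_i,x_j)\ge(1-1/n)^{1+\theta}D(a_i,a_j)$ for $i<j$, and $V(x_j)=V(a_j)+o(1)$ uniformly. So $\log Z_n\ge-n^2I(\sigma_N)-o(n^2)$. Since $N$ is arbitrary,
$$\log Z_n\ge-n^2I(\mu)-o(n^2).\tag{9}$$

*Energy on $B_\eta$.* Let $S(x')=\sum Q(x_i,x_j)$, summed over distinct $i,j\ge2$. We claim that for some $\delta>0$ and all large $n$,
$$S(x')\ge n^2(I(\mu)+3\delta)\quad\text{for all ordered }x'\in B_\eta.$$
Otherwise there are configurations $x'\in B_\eta$, along a subsequence of $n$, with $\limsup n^{-2}S(x')\le I(\mu)$. By (8), their empirical measures $\nu_n=\frac1{n-1}\sum_{j\ge2}\delta_{x_j}$ are tight. Pass to a weak limit $\nu$. In the inequality
$$\iint\min(Q,N)\,d\nu_n\,d\nu_n\le\frac{S(x')}{(n-1)^2}+\frac N{n-1},$$
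let $n\to\infty$ and then $N\to\infty$. This gives $I(\nu)\le I(\mu)$, so $\nu=\mu$. As $M$ is continuous, the distribution functions of $\nu_n$ converge to $M$ uniformly. But $\nu_n([0,x_j])=(j-1)/(n-1)$, so this contradicts $x'\in B_\eta$.

*Conclusion.* On ordered configurations, the integrand of $L_n(1,1;B_\eta)$ equals
$$e^{-S(x')}\prod_{j\ge2}(1+x_j)(1+x_j^\theta)\,x_j^\alpha e^{-2V(x_j)}.$$
The product has integral at most $C^n$. The claim and (9) give $L_n(1,1;B_\eta)\le e^{-2\delta n^2}$ for large $n$. Finally, $D(x_1,x_j)\le x_j^{1+\theta}$ implies $\mathbb P(B_\eta)\le L_n(1,1;B_\eta)\int w$, and $\int w\le C^n$. ∎

## 4. The comparison

Define the rescaled polynomial
$$\ell_n(u,v)=n^{-\gamma(\alpha+1)}L_n\big(un^{-\gamma},\,vn^{-\gamma\theta}\big).$$
Tildes refer to a second external field $\tilde V$, possibly on a different interval, with the same $\alpha$ and $\theta$. Its particles are called $y_j$.

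**Proposition 4.** *Suppose that $V$ and $\tilde V$ satisfy* (H1) *and* (H2), *with $A<\tilde A$. Then for fixed $u,v\ge0$,*
$$\ell_n(u,v)\le(1+o(1))\,\tilde\ell_n(u,v)+o(1).$$

The idea is to freeze all but the first $\varepsilon n$ particles of each ensemble. The nearby frozen $y_j$ lie closer to the origin than the corresponding $x_j$, so they push the free particles harder towards it. For small $\varepsilon$, this excess force outweighs the two external fields and all the distant particles.

*Proof.* **Step 1: locating the frozen particles.** Choose $\tilde A^{-\gamma}<\tilde b<b<A^{-\gamma}$. By (H1), there are $\kappa,\tau\in(0,1)$ such that
$$M(bt^\gamma)\le(1-\kappa)t,\qquad\tilde M(\tilde bt^\gamma)\ge(1+\kappa)t\qquad(0<t\le\tau).$$
Decrease $\tau$ so that the bound in (H2) holds for both fields on $(0,b\tau^\gamma)$.

Let $\varepsilon\in(0,\tau)$ be a constant, to be chosen in Step 2. Put
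$$k=\lfloor\varepsilon n\rfloor,\qquad m=\lfloor\tau n\rfloor,\qquad d_j=(j/n)^\gamma,$$
and take $n$ large enough that $1\le k<m$. Define the events
$$\Omega=\{x_j\ge bd_j\text{ for all }k<j\le m\},\qquad\tilde\Omega=\{y_j\le\tilde bd_j\text{ for all }k<j\le m\}.$$
If $x_j<bd_j$ for some $k<j\le m$, then $M(x_j)\le(1-\kappa)j/n<j/n-\kappa\varepsilon$. Hence $\Omega^c\subset B_{\kappa\varepsilon}$. In the same way, $\tilde\Omega^c\subset\tilde B_{\kappa\varepsilon}$. By Lemma 3,
$$L_n(1,1;\Omega^c)\to0,\qquad\tilde{\mathbb P}(\tilde\Omega)\to1.\tag{10}$$

**Step 2: ordering the conditional weights.** Fix configurations $x\in\Omega$ and $y\in\tilde\Omega$, so that $y_{k+1}<x_{k+1}$. Let $h=\tilde w_y/w_x$ be the ratio of the weights (4) on $(0,x_{k+1})$. It has a finite limit at $0$, is positive on $(0,y_{k+1})$, and vanishes on $[y_{k+1},x_{k+1})$. We show that it is nonincreasing.

For $0<t<y_{k+1}$,
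$$-(\log h)'(t)=n\big(\tilde V'(t)-V'(t)\big)+\sum_{j>k}\big(\varphi(t,y_j)-\varphi(t,x_j)\big),$$
where
$$\varphi(t,z)=\frac1{z-t}+\frac{\theta t^{\theta-1}}{z^\theta-t^\theta}.$$
Put $\omega(t)=1+t^{\theta-1}$. The positive constants $c_1,C_1,C_2$ below do not depend on $\varepsilon,n,x,y$ or $t$.

*The fields.* By (H2), $|\tilde V'(t)-V'(t)|\le C_1\omega(t)$.

*The terms with $k<j\le m$.* For $0<t<p<q$ we have $\frac1{p-t}-\frac1{q-t}\ge\frac1p-\frac1q$. Apply this to both parts of $\varphi$, and use $y_j\le\tilde bd_j<bd_j\le x_j$. Since $d_j$ and $d_j^\theta$ are both at most $j/n$,
$$\varphi(t,y_j)-\varphi(t,x_j)\ge\frac{\tilde b^{-1}-b^{-1}}{d_j}+\theta t^{\theta-1}\,\frac{\tilde b^{-\theta}-b^{-\theta}}{d_j^\theta}\ge c_1\,\omega(t)\,\frac nj.$$

*The terms with $j>m$.* Here $\varphi(t,y_j)>0$. Also $t<\tilde bd_m$, $x_j\ge bd_m$ and $d_m\ge(\tau/2)^\gamma$. Therefore
$$\varphi(t,x_j)\le\frac1{(b-\tilde b)d_m}+\frac{\theta t^{\theta-1}}{(b^\theta-\tilde b^\theta)d_m^\theta}\le C_2\,\omega(t).$$

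Adding the three estimates gives
$$-(\log h)'(t)\ge n\,\omega(t)\Big(c_1\sum_{k<j\le m}\frac1j-C_1-C_2\Big).$$
The sum tends to $\log(\tau/\varepsilon)$. Fix $\varepsilon$ so small that $c_1\log(\tau/\varepsilon)>C_1+C_2$. Then for all large $n$, the function $h$ is nonincreasing for every $x\in\Omega$ and $y\in\tilde\Omega$.

**Step 3: comparing expectations.** Take the functions $F_{s,k}$ and $F_{s,n}$ of Lemma 1 with parameters $u_n=un^{-\gamma}$ and $v_n=vn^{-\gamma\theta}$. By Step 2 and Lemma 2,
$$\mathbb E_k^{w_x}F_{s,k}\le\mathbb E_k^{\tilde w_y}F_{s,k}\qquad(x\in\Omega,\ y\in\tilde\Omega).$$
Both events depend only on the frozen particles. Integrating over $x\in\Omega$ and $y\in\tilde\Omega$ gives
$$\tilde{\mathbb P}(\tilde\Omega)\;\mathbb E[F_{s,k}\mathbf 1_\Omega]\le\tilde{\mathbb E}F_{s,k}\le\tilde{\mathbb E}F_{s,n}.$$
On $\Omega$ we have $x_j\ge b\varepsilon^\gamma$ for all $j>k$. So $F_{s,n}\le r_nF_{s,k}$ there, with
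$$r_n=\exp\Big(\frac{nu_n}{b\varepsilon^\gamma}+\frac{nv_n}{(b\varepsilon^\gamma)^\theta}\Big)\longrightarrow1.$$
Let $s\downarrow0$ with $n$ fixed. By (6),
$$\tilde{\mathbb P}(\tilde\Omega)\,L_n(u_n,v_n;\Omega)\le r_n\,\tilde L_n(u_n,v_n).$$
For large $n$ we also have $L_n(u_n,v_n;\Omega^c)\le L_n(1,1;\Omega^c)$. Multiply by $n^{-\gamma(\alpha+1)}\le1$ and use (10). ∎

## 5. The reference ensemble

Put $\xi_i=(i+\alpha+1)/\theta$ and $\beta_l=\theta l+\alpha+1$. Define the entire function
$$\Lambda(u,v)=\theta\sum_{i,l\ge0}\frac{u^iv^l}{i!\,l!\,\Gamma(\xi_i)\Gamma(\beta_l)\,(i+\beta_l)},$$
and put $\Lambda_\lambda(u,v)=\lambda^{\alpha+1}\Lambda(\lambda u,\lambda^\theta v)$ for $\lambda>0$. Termwise integration in (1) gives
$$\mathbb K^{(\alpha,\theta)}(x,y)=y^\alpha\Lambda(-x,-y^\theta).\tag{11}$$

**Lemma 5.** *Let $V=0$ on $\Sigma=[0,1/\lambda]$. Then*

1. *$\ell_n(u,v)\to\Lambda_\lambda(u,v)$ for all $u,v$;*
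2. (H1) *holds with $A=A_\theta\lambda^{1/\gamma}$.*

*Proof.* Passing from $[0,1]$ to $[0,1/\lambda]$ multiplies $G_{il}$ by $\lambda^{-(i+\beta_l)}$ and replaces $M(s)$ by $M(\lambda s)$. By (5), it suffices to treat $\lambda=1$. Then $G_{il}=1/(i+\beta_l)$, and we can use Cauchy's formula
$$\det\Big[\frac1{a_i+b_l}\Big]=\frac{\prod_{i<l}(a_l-a_i)(b_l-b_i)}{\prod_{i,l}(a_i+b_l)}.$$

*Part 1.* Apply this formula to $G$ and its cofactors. Then (5) becomes
$$L_n(u,v)=\theta\sum_{i,l=0}^{n-1}\frac{u^iv^l}{i!\,l!\,\Gamma(\xi_i)\Gamma(\beta_l)(i+\beta_l)}\cdot\frac{\Gamma(n+\xi_i)\,\Gamma(n+\beta_l)}{\Gamma(n-i)\,\Gamma(n-l)}.$$
Note that $\xi_i+i+\beta_l+l=\gamma(i+\theta l+\alpha+1)$. For fixed $i,l$, the last fraction is therefore asymptotic to $n^{\gamma(i+\theta l+\alpha+1)}$. Since $(\log\Gamma)'(t)\le\log t$, it is at most $(Cn)^{\gamma(i+\theta l+\alpha+1)}$ for all $i,l<n$. The function $1/\Gamma$ is bounded on $(0,\infty)$, so the terms of $\ell_n(u,v)$ are bounded by $C_{u,v}^{\,i+l+1}/(i!\,l!)$. Dominated convergence proves part 1.

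*Part 2.* We compute the limit of the logarithmic derivative of
$$P(z)=\mathbb E\prod_{j=1}^n(z+x_j)=\sum_{i=0}^ne_iz^i\qquad(z>0)$$
in two ways.

First, $zP'(z)/(nP(z))$ is the mean of $\frac1n\sum_j\frac z{z+x_j}$ under the law $\mathbb P$ reweighted by $\prod_j(z+x_j)$. By Lemma 3, each $B_\eta$ has reweighted probability at most $(1+1/z)^ne^{-\delta n^2}\to0$. Outside $B_\eta$, the empirical distribution function is within $\eta+2/n$ of $M$. Hence
$$\frac{zP'(z)}{nP(z)}\longrightarrow T(z):=\int\frac z{z+s}\,d\mu(s).$$

Second, $zP'(z)/(nP(z))$ is the mean of $i/n$ under the probability weights $e_iz^i/P(z)$. Expand the Vandermonde determinant of $(-z,x_1,\dots,x_n)$ and use Andréief's identity, as in Lemma 1. This gives
$$Z_ne_i=\det\Big[\frac1{j+\beta_l}\Big]_{j\in\{0,\dots,n\}\setminus\{i\},\ 0\le l<n}.$$
By Cauchy's formula,
$$\frac{e_{i+1}}{e_i}=\frac{n-i}{i+1}\prod_{l=0}^{n-1}\Big(1+\frac1{i+\beta_l}\Big).$$
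This ratio decreases in $i$. If $i/n\to t\in(0,1)$, the logarithm of the product tends to $\int_0^1\frac{ds}{t+\theta s}$. The ratio then tends to $1/\zeta(t)$, where
$$\zeta(t)=\frac t{1-t}\Big(\frac t{t+\theta}\Big)^{1/\theta}$$
is an increasing bijection from $(0,1)$ onto $(0,\infty)$. So whenever $t_-<\zeta^{-1}(z)<t_+$, the terms $e_iz^i$ grow geometrically for $i\le t_-n$ and decay geometrically for $i\ge t_+n$, uniformly for large $n$. The weights thus concentrate at $i/n=\zeta^{-1}(z)$. We conclude that $T=\zeta^{-1}$ on $(0,\infty)$.

The function $\zeta(t)^{1/\gamma}=t(1-t)^{-1/\gamma}(t+\theta)^{-1/(1+\theta)}$ is analytic at $t=0$. It has an analytic local inverse $\psi$, with $\psi(0)=0$ and $\psi'(0)=\theta^{1/(1+\theta)}$. Therefore $T(z)=\psi(z^{1/\gamma})$ for small $z>0$. By analytic continuation, this holds in a small disc slit along the negative axis. Stieltjes inversion shows that, near $0$, the measure $\mu$ has density
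$$\frac{\operatorname{Im}T(-s+i0)}{\pi s}=\frac{\operatorname{Im}\psi(e^{i\pi/\gamma}s^{1/\gamma})}{\pi s}\sim\frac{\theta^{1/(1+\theta)}\sin(\pi/\gamma)}\pi\,s^{1/\gamma-1}.$$
Since $M(0)=0$, integration gives $M(s)\sim A_\theta s^{1/\gamma}$. ∎

## 6. Proof of the theorem

Let $\lambda=c^\gamma$, so that $A=A_\theta\lambda^{1/\gamma}$. Take $0<\lambda_-<\lambda<\lambda_+$. The zero fields on $[0,1/\lambda_\pm]$ satisfy (H2). By Lemma 5 they satisfy (H1), with constants on either side of $A$. Two applications of Proposition 4 give
$$\Lambda_{\lambda_-}(u,v)\le\liminf_n\ell_n(u,v)\le\limsup_n\ell_n(u,v)\le\Lambda_{\lambda_+}(u,v)\qquad(u,v\ge0).$$
Letting $\lambda_\pm\to\lambda$, we obtain $\ell_n\to\Lambda_\lambda$ pointwise on $[0,\infty)^2$.

The polynomials $\ell_n$ have nonnegative coefficients. So $|\ell_n(u,v)|\le\ell_n(R,R)$ for complex $u,v$ with $|u|,|v|\le R$, and the sequence is locally bounded on $\mathbb C^2$. Every locally uniform subsequential limit is entire and agrees with $\Lambda_\lambda$ on $[0,\infty)^2$, hence everywhere. By Montel's theorem, $\ell_n\to\Lambda_\lambda$ locally uniformly on $\mathbb C^2$.

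Finally, (5) gives
$$\frac1{(cn)^\gamma}K_n\Big(\frac x{(cn)^\gamma},\frac y{(cn)^\gamma}\Big)=y^\alpha\,e^{-nV(y/(cn)^\gamma)}\,\lambda^{-\alpha-1}\,\ell_n\Big(-\frac x\lambda,-\frac{y^\theta}{\lambda^\theta}\Big).$$
By (H2) and $V(0)=0$, the exponent is $O(n^{1-\gamma}+n^{1-\gamma\theta})=o(1)$, uniformly for bounded $y$. The right side therefore converges to $y^\alpha\Lambda(-x,-y^\theta)$, uniformly on compact subsets of $(0,\infty)^2$. By (11), this limit is $\mathbb K^{(\alpha,\theta)}(x,y)$. ∎
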